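\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
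\newcommand{\fp}{\mathfrak p}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title{On the Gille theorem for arbitrary smooth group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any smooth group scheme over any scheme $X$. We show that a principal $G$-bundle over $\P^1_X$ is Zariski locally trivial as soon as its restriction to the infinity section is. Among flat, separated, finitely presented group schemes we determine all those for which this holds after every base change: the tori of each geometric fibre must generate a normal subgroup scheme.
\end{abstract}

\section{Main results}

Rings are commutative. Rings and schemes are Noetherian only when we say so. Let $\bG$ be a flat, locally finitely presented group over a scheme $X$. A \emph{principal $\bG$-bundle}, or simply a bundle, is a right $\bG$-torsor for the fppf topology; it is an algebraic space. A bundle over $\P^1_X$ or $\A^1_X$ is \emph{extended} if it is a pull-back from $X$.

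\begin{thm}\label{th:X}
Let $X$ be a scheme, $\bG$ a smooth $X$-group scheme, and $\cE$ a principal $\bG$-bundle over $\P^1_X$. Then, Zariski locally on $\P^1_X$, the bundle $\cE$ is isomorphic to the pull-back of $\cE|_{\infty\times X}$. In particular, if $\cE|_{\infty\times X}$ is Zariski locally trivial, then so is $\cE$.
\end{thm}

For a reductive group over a field this is the theorem of Gille \cite{Gi}, which builds on work of Grothendieck, Harder and Raghunathan. Panin and Stavrova \cite[Theorems 1.1 and 1.2]{PS} proved it for reductive group schemes over a Noetherian separated base. \v{C}esnavi\v{c}ius and Fedorov \cite[Theorem 3.5]{CF} gave a second proof, valid over any base. Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite[Theorem 7.2.1]{BCS} treated smooth groups that are defined over a ground field. In Theorem~\ref{th:X} there is no ground field, $\bG$ need not be affine, and the structure of its fibres may vary. For instance, it applies to parahoric group schemes and their congruence subgroups, in any characteristic.

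We deduce Theorem~\ref{th:X} from a comparison of two pull-backs. Its statement uses two notions. A ring $A$ is an \emph{LG-ring} if every open subscheme of $\A^n_A$ which has an $A/\fm$-point for each maximal ideal $\fm$ has an $A$-point; see \cite{GN}. Semi-local rings, zero-dimensional rings and the ring of all algebraic integers are LG-rings. For a group scheme $\bG$ of finite type over a field $k$ we consider the condition
\[
\text{(T)}\qquad \text{\emph{all tori of $\bG_{\bar k}$ lie in a smooth normal subgroup scheme of $\bG_{\bar k}$.}}
\]
It holds for smooth, commutative and finite groups. It fails for $\alpha_p\rtimes\Gm$ with the scaling action.

\begin{thm}\label{th:two}
Let $\bG$ be an $X$-group scheme, and let $V$ be an $X$-scheme which is the spectrum of an LG-ring. Assume that either

$(a)$ $\bG$ is smooth, or

$(b)$ $\bG$ is flat, separated and finitely presented, and the fibres of $\bG_V$ over the closed points of $V$ satisfy {\rm(T)}.

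\noindent Then $\varphi_1^*\cE\cong\varphi_2^*\cE$ for every principal $\bG$-bundle $\cE$ over $\P^1_X$ and all $X$-morphisms $\varphi_1,\varphi_2:V\to\P^1_X$.
\end{thm}

The next theorem says that (T) is the exact condition for the Gille theorem.

\begin{thm}\label{th:crit}
For a flat, separated, finitely presented $X$-group scheme $\bG$ the following are equivalent.

$(i)$ All fibres of $\bG$ satisfy {\rm(T)}.

$(ii)$ For every $X$-scheme $X'$, a principal $\bG$-bundle over $\P^1_{X'}$ is Zariski locally trivial whenever its restriction to $\infty\times X'$ is.

$(iii)$ For every algebraically closed field $K$ over $X$, all principal $\bG$-bundles over $\P^1_K$ are Zariski locally trivial.
\end{thm}

We do not treat non-smooth groups that fail to be separated or finitely presented. As for the hypothesis on $V$, Theorem~\ref{th:two} is false for general affine $V$, even for reductive groups.

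\begin{prop}\label{prop:example}
Let $\mathrm{SO}_{12}$ be the special orthogonal group of the sum of twelve squares. There is a principal $\mathrm{SO}_{12}$-bundle over $\P^1_{\mathbb R[x,y]}$ which is trivial at $\infty$ and non-trivial at $0$.
\end{prop}

Following \cite{FP}, the earlier proofs modify a bundle along a finite \emph{\'etale} subscheme of $\P^1$ over which the group is isotropic. In our situation a cocharacter of a closed fibre may fail to lift over any finite \'etale cover, so we proceed differently. We first show that over a henselian local ring the restriction of $\cE$ to $\A^1$ is extended. We then pull $\cE$ back along a rational function with poles on a finite flat, possibly ramified, compactification of an \'etale neighbourhood. A dilation extends the pull-back across the poles, and the resulting bundle over $\P^1$ is trivial on the closed fibre. The dilation goes back to Quillen \cite{Qu}; its form for bundles, by Milnor patching, is that of Liu \cite[\S3]{Li}. The classification over fields in \cite{BCS} is an essential input.

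Section~\ref{s:prelim} collects the general tools. Section~\ref{s:field} deals with fields and Section~\ref{s:hens} with henselian rings. Section~\ref{s:descent} passes from henselizations to LG-rings. The three theorems are proved in Section~\ref{s:proofs}, and Proposition~\ref{prop:example} in the Appendix.

Statements like Theorem~\ref{th:two} form the last step in the geometric proofs of cases of the Grothendieck--Serre conjecture, most recently of the unramified case \cite{Li}. The analogue of that conjecture is false for non-constant smooth groups, by examples in \cite{BCS}. Theorem~\ref{th:X} shows that the projective line is not the source of this failure.

\section{Preliminaries and rigidity}\label{s:prelim}

From now on an \emph{$A$-group} is a flat, separated, finitely presented group algebraic space over the ring $A$. This class is stable under twisting by bundles. Over an Artinian ring an $A$-group is a scheme. A \emph{framing} of a bundle over $\P^1_A$ is a section over $\infty$. Twisting by $\cE|_\infty$ turns $\cE$ into a framed bundle and does not change the geometric fibres of the group. We use the following known results.

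\begin{fact}\label{f:sec}
\emph{Sections.} Let $Y$ be a separated, finitely presented algebraic space over a scheme $T$.

(a) Sections of $Y$ satisfy fpqc descent \cite[Tag 0APL]{St}.

(b) If $T=\Spec C$, two sections that agree modulo each member of a family of ideals with zero intersection are equal, since their equalizer is closed.

(c) If $T$ is proper over a complete Noetherian local ring $(C,\mathfrak n)$, a compatible system of sections modulo the powers of $\mathfrak n$ comes from a unique section. This is Grothendieck's existence theorem \cite[V.6]{Kn}.
\end{fact}

\begin{fact}\label{f:patch}
\emph{Patching.} In each of the following situations, the category of bundles under an $A$-group is equivalent to the category of pairs of bundles on the two pieces, identified on the overlap.

(a) Over a ring $C_1\times_{C_0}C_2$ with $C_1\to C_0$ surjective; the pieces are $C_1,C_2$ and the overlap is $C_0$. See \cite[Theorem 1.8]{AHHR} and \cite[\S3]{Li}.

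(b) Over a scheme $S$ with an \'etale morphism $N\to S$ that is an isomorphism over a principal closed subscheme $Y$; the pieces are $S-Y$ and $N$. This follows from \'etale descent.

(c) Over $\P^1_A$ with $A$ complete Noetherian local; the pieces are $A[t]$ and $A[[t^{-1}]]$, and the overlap is $A((t^{-1}))$. See \cite[Theorem A]{HR}.
\end{fact}

\begin{fact}\label{f:def}
\emph{Deformations} \cite[VII.2.4]{Il}. Let $(A,\fm,k)$ be Artinian local and $\bG$ an $A$-group. The dual of the co-Lie complex $\ell$ of $\bG_k$ has two cohomology groups, $\fg=\Lie\bG_k$ in degree $0$ and $\nu=\nu_{\bG_k}$ in degree $1$. Both are representations of $\bG_k$, and $\nu=0$ for smooth groups. Let $T\subset T'$ be a closed immersion of $A$-schemes whose ideal satisfies $\cJ^2=\fm\cJ=0$, and let $\cE$ be a bundle over $T$. Write $\fg^\cE,\nu^\cE,\ell^\cE$ for the twists by $\cE$. The automorphisms of a lift of $\cE$ to $T'$ are the sections of $\fg^\cE\otimes\cJ$. The isomorphism classes of lifts, if there are any, form a torsor under $\mathrm{Ext}^1(\ell^\cE,\cJ)$, functorially in all the data. Hence two lifts have a \emph{difference} in $H^0(T,\nu^\cE\otimes\cJ)$. If it vanishes, they are Zariski locally isomorphic and differ by a \v{C}ech class in $H^1(T,\fg^\cE\otimes\cJ)$.

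Let $J\subset\fm$ be an ideal with $\fm J=0$. To lift \emph{framed} bundles from $\P^1_{A/J}$ to $\P^1_A$ one takes $T=\P^1_{A/J}\cup\infty_A$, so that $\cJ=J\otimes\cO_{\P^1_k}(-1)$.
\end{fact}

For reductive groups the next lemma is well known; compare \cite[Proposition 9.6]{PSV} and \cite[Proposition 3.1]{CF}.

\begin{lem}\label{l:rigid}
Let $\bG$ be an $A$-group.

$(i)$ One has $\bG(\P^1_B)=\bG(B)$ for each $A$-algebra $B$. So a framed bundle has at most one section extending the framing.

$(ii)$ Let $\cF$ be a bundle over $\P^1_A$. The set $\Omega$ of points $s\in\Spec A$ such that $\cF|_{\P^1_{k(s)}}$ is extended is open, and $\cF|_{\P^1_\Omega}$ is extended.
\end{lem}

\begin{proof}
$(i)$ Let $g:\P^1_B\to\bG$ satisfy $g(\infty)=1$. By Chevalley's theorem $g$ is constant on geometric fibres, because $\P^1$ has no non-constant maps to abelian varieties or affine schemes. Hence $g$ factors through an infinitesimal neighbourhood of the unit section. That neighbourhood is affine, so $g=1$.

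$(ii)$ After twisting, $\cF$ is framed. It is then extended if and only if it has a section extending the framing. By $(i)$ and \ref{f:sec}(a), this condition is local for the fpqc topology on the base. We may therefore assume that $A$ is Noetherian, and it suffices to find the section over the completed local ring at $s\in\Omega$. The section on the closed fibre lifts to all infinitesimal neighbourhoods by \ref{f:def}, since $\cO(-1)$ has no cohomology. Now apply \ref{f:sec}(c).
\end{proof}

\section{The case of a field}\label{s:field}

In this section we describe bundles over $\P^1_k$ when (T) holds, and construct a bad bundle when it fails.

For $g\in\bG(A[t^{\pm1}])$ let $\cB(g)$ be the bundle over $\P^1_A$ which has sections $e_0$ over $A[t]$ and $e_\infty$ over $A[t^{-1}]$ with $e_\infty=e_0g$. It is framed by $e_\infty$. The $\Gm$-bundle $\cL=\cB(t^{-1})$ twists the character of weight $w$ into $\cO(-w)$. For a cocharacter $\lambda$ of $\bG$ let $\bU(\lambda)=\bU_\bG(\lambda)$ be the subgroup functor of those $g\in\bG(B)$ for which $z\mapsto\lambda(z)g\lambda(z)^{-1}$ extends to a morphism $\A^1_B\to\bG$ sending $0$ to $1$.

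\begin{prop}\label{p:field}
Let $k$ be a field and $\bG$ a $k$-group satisfying {\rm(T)}. Every framed bundle over $\P^1_k$ is isomorphic to $\cB(\lambda(t)^{-1}u)$ for some cocharacter $\lambda$ of $\bG$ and some $u\in\bU(\lambda)(k[t^{\pm1}])$.
\end{prop}

\begin{prop}\label{p:bad}
If $k$ is algebraically closed and the $k$-group $\bG$ does not satisfy {\rm(T)}, then some bundle over $\P^1_k$ is not Zariski locally trivial.
\end{prop}

We need two lemmas. The first is stated over Artinian rings for later use.

\begin{lem}\label{l:U}
Let $(A,\fm,k)$ be Artinian local, $\bG$ an $A$-group, and $\lambda$ a cocharacter of $\bG$ such that $\lambda_k$ acts trivially on $\nu$. Then $\bU(\lambda)\cong\A^d_A$, with coordinates that are homogeneous of positive weights, and $\Lie\bU(\lambda)_k$ is the part $\fg_{>0}$ of positive weight.
\end{lem}

\begin{proof}
The group $\bG_k^0$ is an extension of an abelian variety by an affine group \cite[9.2, Theorem 1]{BLR}. The preimage of an affine neighbourhood of $0$ gives an affine open neighbourhood $W\subset\bG$ of the unit that is stable under conjugation by $\lambda$. Write $\cO(W)=A[x_1,\dots,x_n]/I$, where the $x_j$ are homogeneous and vanish at the unit. Then $\bU(\lambda)$ is the subscheme of $W$ on which the $x_j$ of weight $\le0$ vanish. Thus it is the spectrum of $A[x_+]/\bar I$, where $x_+$ denotes the variables of positive weight and $\bar I$ is the image of $I$.

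By flatness, the kernel of the map $I/(\fm,x)I\to(x)/(\fm,x)(x)$ taking linear parts is $\nu^\vee$. It has weight zero. Choose homogeneous elements of $I$ which give a basis of the part of positive weight of $I/(\fm,x)I$. Their linear parts are independent over $k$, and their images generate $\bar I$ by the graded Nakayama lemma. So $\bar I$ is generated by part of a system of homogeneous coordinates of $A[x_+]$. The assertion on the Lie algebra is immediate from the equations.
\end{proof}

\begin{lem}\label{l:T}
Let $\bG$ be a $k$-group, and let $\bN\subset\bG_{\bar k}$ be the smooth connected affine subgroup generated by all tori. The following are equivalent:

$(a)$ $\bG$ satisfies {\rm(T)};

$(b)$ every cocharacter of $\bG_{\bar k}$ acts trivially on $\nu\otimes\bar k$;

$(c)$ $\bN$ is normal in $\bG_{\bar k}$.

\noindent These conditions are insensitive to field extensions, and they imply that $\bN$ is defined over $k$.
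\end{lem}

\begin{proof}
For the equivalence let $k=\bar k$. Clearly $(c)$ implies $(a)$. If $\bN'$ is a smooth normal subgroup containing all tori, then $\nu_\bG$ embeds equivariantly in $\nu_{\bG/\bN'}$. This gives $(b)$.

Assume $(b)$ and let $\lambda$ be a cocharacter. By Lemma~\ref{l:U} the groups $\bU(\lambda^{\pm1})$ are smooth, so they lie in $\bG_\red$. They map trivially to the group $\bG_\red/\bN$, on which $\lambda$ acts trivially by conjugation. Hence $\lambda$ acts trivially on $\fg/\Lie\bN$, the tangent space of $\bG/\bN$ at the base point. As $\Gm$ is linearly reductive, left translation by $\lambda$ is trivial on all infinitesimal neighbourhoods of that point. Applying this to the conjugates of $\lambda$, we get the same at every closed point. So all cocharacters, and hence $\bN$, act trivially on $\bG/\bN$. This is $(c)$.

The group $\bN$ is generated by the conjugates of one maximal torus of $(\bG_{\bar k})_\red$. Its formation, and thus $(c)$, commutes with extensions of algebraically closed fields.

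Finally, assume $(c)$ and let $k$ be arbitrary. For $n$ invertible in $k$, write $\bH[n]$ for the subscheme $\{h^n=1\}$ of a group $\bH$. The unit is an isolated reduced point of $(\bG_{\bar k}/\bN)[n]$, since the differential of the $n$th power map is invertible. Hence $\bN[n]$ is open and closed in $\bG[n]_{\bar k}$. It is smooth because $H^2(\mathbb Z/n,\Lie\bN)=0$, and it is stable under $\mathrm{Aut}(\bar k/k)$. So it comes from a smooth $k$-subscheme of $\bG$. These subschemes, for all $n$, generate a smooth $k$-subgroup. Its base change is $\bN$, because the points of order invertible in $k$ are dense in every torus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:field}]
A change of framing is absorbed by conjugating $\lambda$ and $u$ by an element of $\bG(k)$. So we need not keep track of the framing of our bundle $\cE$.

\emph{Suppose first that $\bG$ is smooth.} We use \cite[Theorem 5.2.4]{BCS}: if the largest smooth connected affine subgroup of a smooth $k$-group has no non-trivial split unipotent normal subgroup, then every bundle over $\P^1_k$ that is trivial at a $k$-point is induced from $\cL$ by a cocharacter. This applies to $\bG/\bR$, where $\bR$ is the maximal split unipotent normal subgroup of the largest smooth connected affine subgroup of $\bG$. The resulting extension of $\Gm$ by $\bR$ is split by a maximal torus. Thus we get a cocharacter $\lambda$ of $\bG$ such that $\cE$ is induced by an $(\bR\rtimes_\lambda\Gm)$-bundle $\cP$ with $\cP/\bR=\cL$.

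We claim that any such $\cP$ reduces to $\bU_\bR(\lambda)\rtimes\Gm$, and argue by induction on $\dim\bR$. If $\bR\ne1$, it has a central $\Gm$-stable subgroup $\bR'\cong\Ga$ on which $\Gm$ acts by a character, of weight $w$ say. Indeed, the last non-trivial term of the descending central series contains a non-zero stable vector group. By \cite[Theorem B.4.3]{CGP}, or by the exponential in characteristic zero, this vector group is the product of its fixed part and a linear representation. By induction and \cite[Corollary 2.1.9]{CGP}, the bundle $\cP$ reduces to $(\bR'\cdot\bU_\bR(\lambda))\rtimes\Gm$. If $w>0$, then $\bR'\subset\bU_\bR(\lambda)$ and we are done. If $w\le0$, then $\bR'\cap\bU_\bR(\lambda)=1$, and the required reductions are the sections of a torsor under $\cO(-w)$. Since $H^1(\P^1_k,\cO(-w))=0$, the claim follows.

The group $\bU_\bR(\lambda)$ is split unipotent \cite[Proposition 2.1.10]{CGP}, so its bundles over the two affine charts are trivial. Hence $\cE$ has the required form.

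\emph{Now let $\bG$ be arbitrary}, in positive characteristic. Put $\bH=\bG/\bN$, with $\bN$ as in Lemma~\ref{l:T}. It suffices to show that the framed $\bH$-bundle $\cF=\cE/\bN$ has a section extending the framing. For then $\cE$ comes from a framed $\bN$-bundle, and $\bN$ is smooth. By Lemma~\ref{l:rigid}$(i)$ and descent we may take $k=\bar k$.

The morphism $\cF/\bH_\red\to\P^1$ is finite, surjective and radicial. It therefore acquires a section after pull-back along some Frobenius power $F:t\mapsto t^q$. As $\bH_\red$ has no non-trivial tori, the smooth case shows that $F^*\cF$ has a section. Its two pull-backs to $C=\P^1\times_{F,\P^1,F}\P^1$ differ by a morphism $C\to\bH$ which is $1$ on the diagonal $C_\red$. This morphism factors through an affine scheme. Since $F_*\cO=\cO\oplus\cO(-1)^{q-1}$, we have $H^0(C,\cO)=H^0(\P^1,F^*F_*\cO)=k$. So the morphism is $1$, and the section descends to $\cF$.
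\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bad}]
By Lemma~\ref{l:T} some cocharacter $\lambda$ has a weight $w>0$ on $\nu$. Let $\bG'\subset\bG^0$ be an affine normal subgroup such that $\bG^0/\bG'$ is an abelian variety; it contains the image of $\lambda$. Embed $\bG'$ in $\mathrm{GL}_n$. The smooth variety $Y=\mathrm{GL}_n/\bG'$ carries the $\bG$-bundle $\cP$ induced by $\mathrm{GL}_n\to Y$. Through $\lambda$, the group $\Gm$ acts on $\cP$ and $Y$ and fixes the base point $y$.

The pull-back of $\cP$ along a tangent vector at $y$ is a lift to $k[\varepsilon]$ of the trivial bundle $\cP_y$. Its difference with the trivial lift defines an equivariant linear map $\delta:T_yY\to\nu_{\bG'}\to\nu$. Both arrows are surjective, because $\mathrm{GL}_n$ and $\bG/\bG'$ are smooth. Choose $v$ of weight $w$ with $\delta(v)\ne0$. The points of $Y$ attracted to $y$ form a scheme equivariantly isomorphic to $(T_yY)_{>0}$, see \cite{BB}. So there is $\gamma:\A^1\to Y$ with $\gamma(0)=y$, $\gamma'(0)=v$ and $\gamma(z^wt)=\lambda(z)\gamma(t)$.

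The morphism $\A^2-0\to Y$, $(t_0,t_1)\mapsto\gamma(t_0^{w-1}t_1)$, is equivariant. Hence the pull-back of $\cP$ descends to a bundle $\cE$ over $\P^1_k$ with $\cE|_{\A^1}=\gamma^*\cP$. Suppose $\cE$ had a section over $k[t]/(t^2)$. After translating by an element of $\bG(k)$, it would lift the base point of $\cP_y$, and so $\delta(v)=0$. Thus $\cE$ is not trivial on any neighbourhood of $0$.
\end{proof}

\section{The henselian case}\label{s:hens}

This section is devoted to the following theorem. No isotropy assumption is needed in it.

\begin{thm}\label{th:hens}
Let $(A,\fm,k)$ be a henselian local ring and $\bG$ an $A$-group such that $\bG_k$ satisfies {\rm(T)}. For every bundle $\cE$ over $\P^1_A$ the restriction $\cE|_{\A^1_A}$ is extended.
\end{thm}

By a limit argument and Lemma~\ref{l:T}, we may assume that $A$ is the henselization of a local ring of a finitely generated $\mathbb Z$-algebra. By Artin approximation \cite[Theorem 1.12]{Ar}, applied to the functor of isomorphisms between $\cE|_0\times\A^1$ and $\cE|_{\A^1}$, we may replace $A$ by its completion. After twisting, $\cE$ is framed. \emph{For the rest of the section $A$ is complete Noetherian, $\cE$ is framed, and $A_i=A/\fm^{i+1}$.}

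\begin{lem}\label{l:formal}
There exist compatible cocharacters $\lambda_i$ of $\bG_{A_i}$, an $A$-group $\bU\cong\A^d_A$ with a $\Gm$-action of positive weights and compatible equivariant identifications $\bU_{A_i}=\bU(\lambda_i)$, an element $u\in\bU(A[t^{\pm1}])$, and compatible isomorphisms
\[
\cE_{A_i}\cong\cB(\lambda_i(t)^{-1}u).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{p:field} we have $\cE_k\cong\cB(\lambda_0(t)^{-1}u_0)$. By Lemma~\ref{l:T}, $\lambda_0$ acts trivially on $\nu$, and hence so does $\bU(\lambda_0)$. In each inductive step below put $J=\fm^{i+1}/\fm^{i+2}$.

\emph{The cocharacters.} Let $T'$ be affine and flat over $A_{i+1}$, and put $T=T'\otimes A_i$. An element $g\in\bG(T)$ defines a lift of the trivial bundle to $T'$, namely the trivial bundle with its identification over $T$ changed by $g$. Let $o(g)\in\nu\otimes J\otimes\cO(T_k)$ be its difference with the trivial lift. By \ref{f:def} we have $o(gg')=o(g)+g\cdot o(g')$, and $g$ lifts to $T'$ if and only if $o(g)=0$. Hence $o(\lambda_i)$ is a homomorphism from $\mathbb G_{m,k}$ to the vector group $\nu\otimes J$, and it vanishes. So $\lambda_i$ lifts as a morphism of schemes. The Hochschild cohomology $H^2(\Gm,\fg\otimes J)$ is zero, so the lift can be corrected to a homomorphism $\lambda_{i+1}$.

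\emph{The group $\bU$.} By Lemma~\ref{l:U} we can choose compatible coordinates $x_1,\dots,x_d$, of weights $w_j>0$, on the groups $\bU(\lambda_i)$. The group laws are given by weighted homogeneous polynomials. Their coefficients converge in $A$ and define $\bU$. For an integer $c>0$, let $\bU^c(B)$ be the set of points of $\bU(B[t^{\pm1}])$ whose $j$th coordinate involves only powers $t^n$ with $|n|\le cw_j$, for all $j$. By homogeneity $\bU^c$ is a subgroup functor. It is an affine space over $A$.

\emph{The element $u$.} The transition function of $\cE_k$ preserves the filtration of $\fg$ by the subspaces $\fg_{\ge w}$. So $\fu=\fg_{>0}$ defines a subbundle $\fu^\cE\subset\fg^\cE$ over $\P^1_k$, and the quotient is an iterated extension of bundles $\cO(-w)$ with $w\le0$. The bundle $\nu^\cE$ is trivial. Therefore
\begin{equation}\label{eq:coh}
H^0(\nu^\cE(-1))=0,\qquad H^1(\fu^\cE(-1))\to H^1(\fg^\cE(-1))\ \text{ is onto}.
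\end{equation}
Write \v{C}ech cocycles for $\fu^\cE(-1)$ as elements of $\fu\otimes k[t^{\pm1}]$ by means of $e_\infty$. Fix $c$ so large that $u_0\in\bU^c(k)$ and that $\Lie\bU^c_k$ maps onto the finite-dimensional space $H^1(\fu^\cE(-1))$.

Suppose we have a framed isomorphism $\cE_{A_i}\cong\cB(\lambda_i(t)^{-1}u_i)$ with $u_i\in\bU^c(A_i)$. Lift $u_i$ to $\tilde u\in\bU^c(A_{i+1})$. Then $\cE_{A_{i+1}}$ and $\cB(\lambda_{i+1}(t)^{-1}\tilde u)$ are two lifts of the same framed bundle. By \ref{f:def} and \eqref{eq:coh}, they differ by the class of a cocycle
\[
\xi\in J\otimes\Lie\bU^c_k=\ker\bigl(\bU^c(A_{i+1})\to\bU^c(A_i)\bigr).
\]
So the isomorphism lifts if we put $u_{i+1}=\tilde u\xi$. The $u_i$ converge to a point $u\in\bU^c(A)$.
\end{proof}

When $\bG$ is not affine, a formal cocharacter need not be algebraic, as the Tate curve shows. We get around this by two descent arguments, both based on the next lemma.

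\begin{lem}\label{l:cover}
Let $\bV$ be an $A$-group whose underlying pointed scheme is $\A^d_A$. Put $C=A[[x_1,\dots,x_d]]$ and let $v\in\bV(C)$ be the tautological point. The product of the two pull-backs of $v$ is a faithfully flat morphism $\Spec(C\otimes_AC)\to\bV$.
\end{lem}

\begin{proof}
The morphism $v$ and the multiplication of $\bV$ are flat. The image of $v$ consists of the generizations of the origin of $\bV_k$, so it contains the generic point of every fibre of $\bV$. After a field extension, any point $a$ of a fibre is the product of two points $\eta$ and $\eta^{-1}a$ lying over the generic point.
\end{proof}

Put $\bQ=\bU\rtimes\Gm$, and let $f_i:\bQ_{A_i}\to\bG_{A_i}$ be the homomorphism given by the inclusion and by $\lambda_i$. The infinitesimal neighbourhoods of the unit section of $\bQ$ are finite over $A$. By \ref{f:sec}(c), the $f_i$ define a morphism $f$ from each of them to $\bG$. Thus $f(q)\in\bG(B)$ is defined for every $A$-algebra $B$ and every \emph{infinitesimal} $q\in\bQ(B)$, meaning that $q\equiv1$ modulo a nilpotent ideal. Such $q$ form a normal subgroup, and $f$ is multiplicative on it by \ref{f:sec}(b).

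\begin{lem}\label{l:iota}
There is a morphism $\iota:\bU\to\bG$ which reduces to $f_i|_\bU$ over each $A_i$.
\end{lem}

\begin{proof}
Call $(v,g)\in\bU(B)\times\bG(B)$ a \emph{pair} if
\[
gf(q)g^{-1}=f(vqv^{-1})
\]
for all infinitesimal points $q$ over all $B$-algebras. Pairs form a group. Over an $A_i$-algebra, $(v,f_i(v))$ is a pair. Over $C=A[[x_1,\dots,x_d]]$, the tautological point $v$ and the limit of the $f_i(v)$ form a pair. Indeed, it suffices to test the identity over the finite $C$-algebras given by the infinitesimal neighbourhoods of the unit of $\bQ_C$, where \ref{f:sec}(b) applies. By Lemma~\ref{l:cover}, the universal point of $\bU$ belongs to a pair over a faithfully flat $\cO(\bU)$-algebra.

Put $S=A[[z]]$ and $\zeta=1+z\in\Gm(S)\subset\bQ(S)$. Let $\sigma\in\bG(S)$ be the limit of the points $f(\zeta\bmod z^n)$; it reduces to $\lambda_i(\zeta)$. Define $\kappa:\bU_S\to\bU_S$ by $\kappa(v)=v\zeta v^{-1}\zeta^{-1}$. For a pair $(v,g)$ over $B$ consider
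\[
g\sigma g^{-1}\sigma^{-1}\in\bG(B\otimes_AS).
\]
Modulo $z^n$ this element equals $f(\kappa(v))$. The map $B\otimes_AS\to B[[z]]$ is injective, since $A$ is Noetherian. So by \ref{f:sec}(b) the element depends on $v$ only. By \ref{f:sec}(a) it descends to a morphism $\psi:\bU_S\to\bG$. Using the pair $(v,f_i(v))$, we see that $\psi\equiv f_i\circ\kappa$ modulo $\fm^{i+1}$.

The $j$th coordinate of $\kappa$ is $(1-\zeta^{w_j})x_j$ plus a polynomial in coordinates of smaller weight. Hence $\kappa$ is an automorphism over the localization $S'$ of $S$ at the prime $\fm S$. The morphism $\iota'=\psi\circ\kappa^{-1}:\bU_{S'}\to\bG$ reduces to $f_i$ for all $i$. By Krull's intersection theorem in $S'$, it agrees with $f$ on all infinitesimal neighbourhoods of the origin. By \ref{f:sec}(b), its two pull-backs to the affine space $\bU_{S'\otimes_AS'}$ are then equal. As $S'$ is faithfully flat over $A$, the morphism $\iota'$ descends to the required $\iota$.
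\end{proof}

\begin{lem}\label{l:translate}
Let $\cE'$ be a bundle over $\P^1_A$ with compatible isomorphisms $\cE'_{A_i}\cong\cB(\lambda_i(t)^{-1})$. Then $\cE'|_{\A^1_A}$ is extended.
\end{lem}

\begin{proof}
The sections $e_\infty$ converge to a section $e$ of $\cE'$ over $A[[t^{-1}]]$. For an $A$-algebra $B$ and $a\in B$, let $\tau_a$ be the automorphism $t\mapsto t+a$ of $\P^1_B$. Call an isomorphism $\psi_a:\cE'_B\to\tau_a^*\cE'_B$ \emph{admissible} if
\[
\psi_a(e)=\tau_a^*(e)\cdot f(1+a/t)\qquad\text{over } B[t^{-1}]/(t^{-n})\text{ for all }n.
\]
There is at most one, by \ref{f:sec}(b) and because $\Spec B[t^{-1}]$ is schematically dense in $\P^1_B$. If $\psi_a$ and $\psi_{a'}$ are admissible, then $\tau_a^*(\psi_{a'})\circ\psi_a$ is admissible for $a+a'$, since
\[
\Bigl(1+\frac{a'}{t+a}\Bigr)\Bigl(1+\frac at\Bigr)=1+\frac{a+a'}t.
\]
Over an $A_i$-algebra, the rule $e_0\mapsto\tau_a^*(e_0)$ sends $e_\infty$ to $\tau_a^*(e_\infty)\lambda_i(1+a/t)$. It therefore defines an admissible isomorphism over all of $\P^1$. By \ref{f:sec}(c) an admissible isomorphism exists for the element $a$ of $A[[a]]$.

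Now apply Lemma~\ref{l:cover} to $\Ga$. It shows that an admissible isomorphism exists for the element $a$ of $A[a]$ after a faithfully flat base change. By uniqueness it descends to $A[a]$. Its restriction to $t=0$ identifies $\cE'|_0\times\A^1$ with $\cE'|_{\A^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hens}]
The sections $e_\infty$ provided by Lemma~\ref{l:formal} converge to a section $e$ of $\cE$ over $A[[t^{-1}]]$. Using \ref{f:patch}(c), glue $\cE|_{\A^1_A}$ to the trivial bundle over $A[[t^{-1}]]$ along the section $e\cdot\iota(u)^{-1}$ over $A((t^{-1}))$. Call the result $\cE'$. Over $A_i$ this section is $e_0\lambda_i(t)^{-1}$. So $\cE'_{A_i}\cong\cB(\lambda_i(t)^{-1})$, compatibly in $i$. By Lemma~\ref{l:translate} the bundle $\cE|_{\A^1_A}=\cE'|_{\A^1_A}$ is extended.
\end{proof}

\section{From henselizations to LG-rings}\label{s:descent}

Here $A$ is any ring, $\bG$ is any $A$-group, and $\cE$ is a bundle over $\A^1_A$. If $\varphi$ is a function on an $A$-scheme, $\cE(\varphi)$ denotes the pull-back of $\cE$ along $\varphi$; we use the same notation for sections. Our goal is the following.

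\begin{prop}\label{p:key}
Let $\fp$ be a prime of $A$, and suppose that $\cE$ becomes extended over the henselization of $A_\fp$. Then there are an element $a\in A-\fp$ and an open subscheme $\Omega\subset\Spec A[b,w]$, containing the locus $w=0$ and the fibre over $\fp$, such that
\[
\cE(b)\cong\cE(b+aw)\quad\text{over }\Omega.
\]
\end{prop}

After twisting by $\cE(0)$, we may assume that $\cE$ is trivial over the henselization. Let $k$ be the residue field of $\fp$. Then $\cE$ has a section $\theta$ over $\A^1_B$ for an \'etale $A$-algebra $B$ with a $k$-point. By the local structure of \'etale algebras we may take
\[
B=A[s]_h/(p),\qquad h,p\in A[s],\quad p\text{ monic of degree }d.
\]
Over $k$ we have $p=(s-y)p_1$ with $y\in k$ and $h(y)p_1(y)\ne0$. Multiplying $h$ by a lift of a non-zero scalar multiple of $p_1$, we arrange that $B\otimes_Ak=k$. So $\theta$ restricts to a section $\theta_k$ of $\cE$ over $\A^1_k$.

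\begin{lem}\label{l:dilate}
There are an integer $M\ge0$, a bundle $\cF$ over $A[s,b,c]$, and an identification of $\cF$ with $\cE(b+h^Mc/p)$ over the locus $p\ne0$, such that:

$(a)$ along $c=0$ the identification extends to an isomorphism $\cF|_{c=0}\cong\cE(b)$ over $A[s,b]$;

$(b)$ the section $\theta_k(b+h^Mc/p)$ extends to a section of $\cF$ over $k[s,b,c]$.
\end{lem}

\begin{proof}
Put $R=A[s,b]$. We first work over $R_h[c]$, with $M=0$. Let $S=\Spec A[s]_h$ and let $Y=\Spec B\subset S$. Since $Y$ is \'etale over $A$, the complement of the diagonal in $Y\times_AY$ is closed. Remove it from $S\times_AY$ to get a scheme $N$. The morphism $N\to S$ is \'etale and is an isomorphism over $Y$, and $N$ is a $B$-scheme through the second projection. By \ref{f:patch}(b) we may glue $\cE(b+c/p)$ over $(S-Y)\times\A^2$ to the trivial bundle over $N\times\A^2$, along the section $\theta(b+c/p)$. We get a bundle $\cF_1$ over $R_h[c]$. Property $(a)$ holds for it because $\theta(b)$ is defined on all of $N\times\A^1$. Property $(b)$ holds because $B\otimes_Ak=k$, so that the pull-back of $\theta$ to $N_k$ is $\theta_k$.

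Next consider the ring
\[
\Lambda=R\times_{R_h}R_h[c]=R\oplus cR_h[c].
\]
Its formation commutes with inverting $p$ and with base change to $k$. By \ref{f:patch}(a), the bundles $\cE(b)$ over $R$ and $\cF_1$ glue to a bundle $\cF_2$ over $\Lambda$. Full faithfulness in \ref{f:patch}(a) identifies $\cF_2$ with $\cE(b+c/p)$ over $\Lambda[1/p]$. It also glues $\theta_k(b)$ and the section of $\cF_1$ over $k$ to a section of $\cF_2$ over $\Lambda\otimes_Ak$ extending $\theta_k(b+c/p)$.

Finally, $\Lambda$ is the colimit of the polynomial rings $R[c_M]$ along the maps $c_M\mapsto hc_{M+1}$, and $c=h^Mc_M$. By finite presentation, the bundle $\cF_2$, the identification, the section and their compatibilities all descend to some $R[c_M]$. Rename $c_M$ as $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Let $z$ be a coordinate on a new projective line, and substitute $s=z+z^{-1}$. This moves the zeros of $p$ away from $0$ and $\infty$: the polynomial $P(z)=z^dp(z+z^{-1})$ is monic of degree $2d$ with $P(0)=1$. Its zero scheme $D\subset\mathbb G_{m,A}$ is closed in $\P^1_A$, and $\cO(D)$ is free with basis $1,z,\dots,z^{2d-1}$.

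We claim that there is $r\in A[z]$ of degree $<2d$ such that $r(0)\notin\fp$ and the class of $r$ lies in the ideal $h(s)^M\cO(D)$. By linearity it suffices to find such a polynomial over $k$. There $P=(z^2-yz+1)P_1$ with $P_1=z^{d-1}p_1(z+z^{-1})$. We have $P_1(0)=1$ and $h(s)^MP_1\equiv h(y)^MP_1$ modulo $P$. So $P_1$ will do.

Put $a=r(0)$ and $\varphi=r/P$. The function $\varphi$ is regular on $\P^1_A-D$, and
\[
\varphi(\infty)=0,\qquad\varphi(0)=a,\qquad\varphi=\beta+h(s)^M\gamma/p(s)\quad\text{with }\beta,\gamma\in A[z^{\pm1}].
\]
Define a bundle $\cP$ over $\P^1_{A[b,w]}$ as follows. Outside $D$ it is $\cE(b+w\varphi)$. Over $\Gm$ it is the pull-back of $\cF$ along
\[
(s,b,c)\longmapsto(z+z^{-1},\ b+w\beta,\ w\gamma).
\]
These two bundles are identified over $\Gm-D$ by Lemma~\ref{l:dilate}. By part $(a)$ of that lemma, $\cP|_{w=0}\cong\cE(b)$ is extended. By part $(b)$, $\cP$ is trivial over $\P^1_{k[b,w]}$. Lemma~\ref{l:rigid}$(ii)$ now gives an open set $\Omega$, containing the locus $w=0$ and the fibre over $\fp$, over which $\cP$ is extended. Its restrictions to $z=\infty$ and $z=0$ are $\cE(b)$ and $\cE(b+aw)$.
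\end{proof}

\begin{cor}\label{c:LG}
Suppose that $A$ is an LG-ring and that $\cE$ becomes extended over the henselization of $A$ at each maximal ideal. Then $\cE(0)\cong\cE(1)$.
\end{cor}

\begin{proof}
For a pair $(a,\Omega)$ given by Proposition~\ref{p:key}, consider the locus in $\Spec A$ where $a$ is invertible and the point $(b,w)=(0,a^{-1})$ lies in $\Omega$. It is an open neighbourhood of $\fp$. Finitely many such loci $X_1,\dots,X_n$, attached to pairs $(a_i,\Omega_i)$, cover $\Spec A$. Choose $e_i\in A$ with $\sum a_ie_i=1$. On $\Spec A[v_1,\dots,v_n]$ define
\[
w_i=v_i+\Bigl(1-\sum_ja_jv_j\Bigr)e_i,\qquad b_i=\sum_{j<i}a_jw_j,
\]
so that $b_1=0$ and $b_{n+1}=1$. Let $W$ be the open subscheme on which $(b_i,w_i)\in\Omega_i$ for all $i$.

Over a maximal ideal $\fm\in X_i$, take the point with $v_i=a_i^{-1}$ and $v_j=0$ for $j\ne i$. At this point $(b_i,w_i)=(0,a_i^{-1})$, and $w_j=0$ for $j\ne i$. So it lies in $W$. Since $A$ is an LG-ring, $W$ has an $A$-point. At that point $\cE(b_i)\cong\cE(b_i+a_iw_i)=\cE(b_{i+1})$ for all $i$.
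\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:two}]
After base change we may assume that $X=V=\Spec A$, so that $\varphi_1,\varphi_2$ are sections.

\emph{Case $(b)$.} We prove it for all $A$-groups whose closed fibres satisfy (T). A line bundle over $A$ with generators $l_j$ is trivial: apply the LG-property to the open set where $\sum x_jl_j$ is a generator. So $\varphi_1,\varphi_2$ are given by unimodular vectors $v_1,v_2\in A^2$. The projective line over any field has at least three rational points. Hence the LG-property gives $v_3\in A^2$ with $\det(v_1,v_3)\det(v_2,v_3)$ invertible. It thus suffices to compare two disjoint sections, and after a change of coordinates these are $0$ and $1$. By Theorem~\ref{th:hens}, the bundle $\cE|_{\A^1_A}$ satisfies the hypothesis of Corollary~\ref{c:LG}. So $\cE|_0\cong\cE|_1$.

\emph{Case $(a)$.} The identity components of the fibres form an open normal subgroup scheme $\bG^0$, which is separated and finitely presented \cite[VI$_{\rm B}$, 3.10 and 5.5]{SGA3}. Twist $\bG^0$, $\bG$ and $\cE$ by $\cE|_\infty$, keeping the notation. Then $\cE$ is framed and $\bG^0$ is a smooth $A$-group.

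The quotient $\cE/\bG^0$ is \'etale over $\P^1_A$. On a geometric fibre it is a torsor under a discrete group. This torsor is trivial, because the projective line is normal and simply connected. By proper base change for sheaves of sets \cite[XII, 5.1(i)]{SGA4}, restriction to $\infty$ identifies the direct image of $\cE/\bG^0$ on $\Spec A$ with $(\cE/\bG^0)|_\infty$. So the framing gives a section of $\cE/\bG^0$, and $\cE$ is induced by a $\bG^0$-bundle. Apply case $(b)$ to that bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:X}]
Let $V$ be the spectrum of a local ring of $\P^1_X$. Apply Theorem~\ref{th:two}$(a)$ to the natural morphism $V\to\P^1_X$ and to the composite of $V\to X$ with the infinity section. The resulting isomorphism extends to a Zariski neighbourhood, since bundles are locally of finite presentation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
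Condition (T) is stable under field extensions by Lemma~\ref{l:T}. So the preceding argument, with Theorem~\ref{th:two}$(b)$, shows that $(i)$ implies $(ii)$. Next, $(ii)$ implies $(iii)$ because bundles over an algebraically closed field are trivial. Proposition~\ref{p:bad} shows that $(iii)$ implies $(i)$.
\end{proof}

\section{Appendix}

It remains to prove Proposition~\ref{prop:example}. The construction is a monad of instanton type. The use of anisotropy along the line at infinity is in the spirit of \cite{KPS}.

Let $\mathbb H$ be Hamilton's quaternions. Let $v_0,\dots,v_3$ be the coordinates of $\P^3_{\mathbb R}$, and put $v=v_0+v_1i+v_2j+v_3k$. Give $\mathbb H^5$ the quadratic form $|q_0|^2+\dots+|q_3|^2-|q_4|^2$, of signature $(16,4)$. The map
\[
\mathbb H\otimes\cO(-1)\to\mathbb H^5\otimes\cO,\qquad q\mapsto(v_0q,\,v_1q,\,v_2q,\,v_3q,\,vq),
\]
is injective on every fibre. Its image $L$ is totally isotropic, since $|vq|^2=(\sum v_n^2)|q|^2$. So $M=L^\perp/L$ is a non-degenerate quadratic bundle of rank $12$, positive definite at every real point. If $H$ is the hyperplane class, its total Chern class is
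\[
(1-H)^{-4}(1+H)^{-4}=1+4H^2.
\]
The discriminant of $M$ is constant on $\P^3_{\mathbb R}$, hence trivial. Thus $M$ comes from a principal $\mathrm{SO}_{12}$-bundle, and this bundle is trivial at every real point.

Pull it back along the morphism
\[
\P^1_{\mathbb R[x,y]}\to\P^3_{\mathbb R},\qquad[t_0:t_1]\mapsto[t_0:t_1:t_0x:t_0y].
\]
The infinity section maps to the real point $[0:1:0:0]$, so the pull-back is trivial there. The zero section maps isomorphically onto $\Pi-l$, where $\Pi$ is the plane $v_1=0$ and $l$ is the line $v_0=v_1=0$.

Suppose that $M$ has an orthonormal basis over $\Pi-l$. The form $M$ is anisotropic at the generic point of $l$, because it is definite at all real points of $l$. So a vector of length $1$ has no pole along $l$: its leading term would be isotropic. The basis therefore extends to an orthonormal basis over $\Pi$. This contradicts $c_2(M|_\Pi)=4$. Hence the pull-back is non-trivial at $0$. \qed

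\begin{thebibliography}{AHHR}

\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner, D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024); arXiv:2205.08623.

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[B\v CS]{BCS} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, F.~Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[\v CF]{CF} K.~\v{C}esnavi\v{c}ius, R.~Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

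\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[FP]{FP} R.~Fedorov, I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES \textbf{122} (2015), 169--193.

\bibitem[Gi]{Gi} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups \textbf{7} (2002), 231--245; erratum, \textbf{10} (2005), 267--269.

\bibitem[GN]{GN} P.~Gille, E.~Neher, \emph{Group schemes over LG-rings and applications to cancellation theorems and Azumaya algebras}, arXiv:2407.02021.

\bibitem[HR]{HR} J.~Hall, D.~Rydh, \emph{Mayer--Vietoris squares in algebraic geometry}, J. London Math. Soc. \textbf{107} (2023); arXiv:1606.08517.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

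\bibitem[KPS]{KPS} M.-A.~Knus, R.~Parimala, R.~Sridharan, \emph{Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\P_2(\mathbb C)$}, Invent. Math. \textbf{65} (1981), 13--27.

\bibitem[Kn]{Kn} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Li]{Li} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[PS]{PS} I.~Panin, A.~Stavrova, \emph{On the Gille theorem for the relative projective line}, arXiv:2305.16627.

\bibitem[PSV]{PSV} I.~Panin, A.~Stavrova, N.~Vavilov, \emph{On Grothendieck--Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. \textbf{151} (2015), 535--567.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

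\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[St]{St} \emph{The Stacks project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
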